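\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Value}{\mathsf{Val}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\load}{\mathsf{load}}

\title{A Short Proof of the Polylogarithmic Approximation for $k$-Connected Directed Steiner Tree on Quasi-Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of $k$-Connected Directed Steiner Tree ($k$-DST) consists of a directed graph with edge costs, a root, $q$ terminals and an integer $k$. The task is to buy the cheapest subgraph in which the root reaches each terminal by $k$ edge-disjoint paths. For quasi-bipartite graphs, Chan, Laekhanukit, Wei and Zhang [APPROX'20] obtained an $O(\log q\log k)$-approximation relative to the cut-based LP, and Nutov [CSR'21] found a simpler algorithm with the same ratio. Both proofs rest on cores, Halo-families and Frank's theorems on covering set families.

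We give a proof that needs none of these and quotes only Menger's theorem. The algorithm is a deterministic greedy procedure built from shortest paths in residual graphs. Its cost is at most $2h(q)h(k)$ times the LP optimum, where $h(j)$ is the $j$-th harmonic number.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A network that must keep its clients connected to a source after $k-1$ link failures needs $k$ edge-disjoint paths from the source to each client. Finding the cheapest such network in a directed graph is the {\em $k$-Connected Directed Steiner Tree} problem ($k$-DST). In general it is as hard to approximate as Label-Cover \cite{CLNV14}. Much better guarantees are available on {\em quasi-bipartite} graphs, where no two Steiner vertices are adjacent. For these graphs and $q$ terminals, Chan, Laekhanukit, Wei and Zhang \cite{CLWZ20} gave a polynomial-time $O(\log q\log k)$-approximation algorithm, both randomized and deterministic, and the same bound on the integrality gap of the cut-based LP.

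This paper proves their theorem by a short elementary argument. We raise the connectivity one unit at a time, and keep a list of terminals that meets every cut still in need of an edge. A greedy step buys one edge together with paths from its head to several listed terminals. Any cut that contains one of these terminals and receives no new edge must then contain both ends of that edge. In a quasi-bipartite graph one of the two ends is a terminal or the root, so this one vertex can replace the whole group on the list.

\subsection{Related Works}
\label{sec:related}

For $k=1$, logarithmic ratios on quasi-bipartite graphs are due to Hibi and Fujito \cite{HF16} and to Friggstad, K\"onemann and Shadravan \cite{FKS16}. The latter give a primal-dual algorithm with ratio $2h(q)$ against the LP, where $h(j)=\sum_{i=1}^j1/i$. This case already includes Set Cover, so a logarithmic factor is necessary unless $\mathrm{P}=\mathrm{NP}$ \cite{DS14}.

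For general $k$, the simplest earlier proof known to us is that of Nutov \cite{Nutov21}. He gives a greedy algorithm whose cost is at most $4h(k)(1+\ln q)$ times the integral optimum, and he needs only the edges of positive cost to be quasi-bipartite. His theorem also extends to covering $T$-intersecting supermodular functions, a setting we do not treat.

Several of our ingredients come from earlier work. Repeatedly buying a {\em spider} of minimum density is the method of Klein and Ravi \cite{KR95}, which Nutov \cite{Nutov10,Nutov21} carried over to higher connectivity. Bounding the density by dual variables grown at a uniform rate appears in Guha, Moss, Naor and Schieber \cite{GMNS99}, in Fukunaga \cite{Fukunaga13} and in \cite{FKS16}, which is the closest precursor of our Section~\ref{sec:cheap}. The description of minimum cuts by a residual graph is classical \cite{PQ80}, and shortest paths with auxiliary zero-cost edges are used for rooted augmentation in \cite{Nutov21,CKN24}. The factor $h(k)$ comes from the LP-scaling technique of Goemans et al.\ \cite{GGPSTW94}. Our contribution is the rule for updating the list of terminals, and the observation that with this rule no structure theory of cuts is needed.

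\subsection{Technical Difficulties}
\label{sec:difficulties}

The proofs in \cite{CLWZ20,Nutov21} spend their effort on three points, each of which we avoid.

\begin{itemize}
\item {\bf Measuring Progress.} Both proofs count the minimal deficient sets, called cores, and use uncrossing to show that covering the Halo-families of some cores lowers this count. We count the terminals on a list, which need not be minimal or have any structure.

\item {\bf Decomposing an Optimal Solution.} To find a cheap step, both proofs split an optimal solution into covers of single Halo-families by theorems of Frank \cite{Frank79}, and then show that a minimal cover has exactly one edge entering the Halo-set. We decompose nothing. We add up the LP constraints of the balls around the listed terminals.

\item {\bf Controlling Overlaps.} Both proofs show that distinct Halo-sets share no terminal, so that no edge is charged too often. The moats of \cite{FKS16} are kept terminal-disjoint for the same reason. Our balls may overlap arbitrarily, because an overcharged edge would itself give a cheaper spider.
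\end{itemize}

\subsection{Our Result}
\label{sec:result}

\begin{theorem}
\label{thm:main}
Consider a feasible instance of $k$-DST with root $r$ and a set $T$ of $q$ terminals, in which every edge of positive cost has an endpoint in $T\cup\{r\}$. A deterministic polynomial-time algorithm finds a solution whose cost is at most $2h(q)h(k)$ times the optimal value of the cut-based LP-relaxation.
\end{theorem}

Every quasi-bipartite instance satisfies the hypothesis, and $h(j)\le 1+\ln j$. Thus both the approximation ratio and the integrality gap are $O(\log q\log k)$, with logarithms read as at least one. This gives Theorems~1 and~2 of \cite{CLWZ20} in full.

\section{Preliminaries}
\label{sec:prelim}

Graphs are directed and may have parallel edges. An edge $uv$ {\em enters} a vertex set $U$ if $u\notin U$ and $v\in U$. For an edge set $F$, we write $\delta^{in}_F(U)$ for the edges of $F$ that enter $U$ and $\deg^{in}_F(U)$ for their number. We say that $F$ {\em covers} $U$ if $\deg^{in}_F(U)\ge1$. We put $\cost(F)=\sum_{e\in F}c_e$ and $h(0)=0$.

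\subsection{Problem Definitions}

The input is a graph $G=(V,E)$ with costs $c_e\ge0$, a root $r$, a set $T\subseteq V-\{r\}$ of $q\ge1$ terminals, and an integer $k\ge1$. An edge set $H$ is {\em $\ell$-rooted-connected} if it contains $\ell$ edge-disjoint $r,t$-paths for each $t\in T$. The $k$-DST problem asks for a cheapest $k$-rooted-connected $H\subseteq E$. We assume that one exists, so $k\le|E|$.

A {\em cut} is a set $U\subseteq V-\{r\}$ that contains a terminal. By Menger's theorem, $H$ is $\ell$-rooted-connected if and only if $\deg^{in}_H(U)\ge\ell$ for every cut $U$.

In {\em Rooted Connectivity Augmentation} (Rooted-Aug), we already hold an $\ell$-rooted-connected set $H\subseteq E$ with $0\le\ell<k$, and we buy edges from $E_+=E-H$ to make it $(\ell+1)$-rooted-connected. A cut $U$ is {\em deficient} if $\deg^{in}_H(U)=\ell$. Hence a set $F\subseteq E_+$ is a solution exactly when it covers every deficient set. Our $H$ will always include all the zero-cost edges, so {\em every edge of $E_+$ has an endpoint in $T\cup\{r\}$}.

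\subsection{LP-relaxation}

The cut-based relaxation of $k$-DST is
\[
\LP(k):\qquad \min\Big\{\sum_{e\in E}c_ex_e\ :\ \sum_{e\in\delta^{in}_E(U)}x_e\ge k\ \text{ for every cut }U,\quad 0\le x\le1\Big\}.
\]
For the analysis only, fix an optimal solution $x$, and let $\Value$ be its cost. In an instance of Rooted-Aug, the $\ell$ edges of $H$ that enter a deficient set contribute at most $\ell$ to its constraint. Therefore
\begin{equation}
\label{eq:scaling}
\sum_{e\in\delta^{in}_{E_+}(U)}x_e\ \ge\ k-\ell\qquad\text{for every deficient set }U.
\end{equation}

\section{Properties of Deficient Sets}
\label{sec:properties}

Fix an instance of Rooted-Aug. The set $H$, its deficient sets and the objects defined in this section do not change while we solve this instance.

For each terminal $t$, choose $\ell$ edge-disjoint $r,t$-paths in $H$, and let $H^t$ be the {\em residual graph} obtained from $H$ by reversing these paths. Give the edges of $H^t$ length zero, and add every edge $e\in E_+$ with length $c_e$. Let $d_t(v)\in[0,\infty]$ be the distance from $v$ to $t$ in the resulting graph. If it is finite, let the {\em leg} $P_t(v)$ be the set of edges of $E_+$ on a shortest $v,t$-path, so that $\cost(P_t(v))=d_t(v)$. For $\rho\ge0$, define the {\em ball} $B_t(\rho)=\{v\in V: d_t(v)\le\rho\}$.

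\begin{lemma}[Balls and Legs]
\label{lem:balls}
Let $t$ be a terminal.
\begin{itemize}
\item[(a)] If $0\le\rho<d_t(r)$, then $B_t(\rho)$ is deficient.
\item[(b)] If $d_t(v)<\infty$, then $P_t(v)$ covers every deficient set that contains $t$ but not $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be a cut containing $t$. An $r,t$-path enters $U$ once more than it leaves $U$, so reversing it lowers the indegree of $U$ by one. Hence $\deg^{in}_{H^t}(U)=\deg^{in}_H(U)-\ell$. In other words, $U$ is deficient if and only if no edge of $H^t$ enters it.

The ball in (a) contains $t$ but not $r$, and no edge of length zero enters it, so it is deficient. In (b), the shortest $v,t$-path has an edge entering the deficient set. This edge is not in $H^t$, so it is in $P_t(v)$.
\end{proof}

\section{Our Algorithm and Its Overview}
\label{sec:algorithm}

We first solve Rooted-Aug, postponing one lemma to Section~\ref{sec:cheap}, and then apply the solution $k$ times.

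\subsection{Algorithm for Rooted-Aug via Spiders}

Let $R\subseteq T$. A {\em spider on $R$} has a set of {\em feet} $S\subseteq R$, an edge set $Q\subseteq E_+$, a finite {\em price} and a {\em hub} $w\in T\cup\{r\}$. There are two kinds.
\begin{itemize}
\item A {\em root spider} has a single foot $t$ and the edge set $Q=P_t(r)$. Its price is $d_t(r)$, and its hub is $r$.
\item An {\em edge spider} is given by an edge $e=uv\in E_+$ and a set $S\subseteq R$ with $|S|\ge2$. Its edge set is $Q=\{e\}\cup\bigcup_{t\in S}P_t(v)$, and its price is $c_e+\sum_{t\in S}d_t(v)$. Its hub is an endpoint of $e$ in $T\cup\{r\}$, chosen arbitrarily if both qualify.
\end{itemize}
The choice of the hub is our only use of quasi-bipartiteness. The legs may share edges, but $\cost(Q)$ never exceeds the price. The {\em density} of a spider is its price divided by $|S|$.

\begin{lemma}[The Hub Replaces the Feet]
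\label{lem:hub}
If a deficient set $U$ contains a foot of a spider and is not covered by its edge set $Q$, then $U$ contains its hub.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balls}(b), a root spider covers every deficient set containing its foot, so the spider is an edge spider, say with edge $e=uv$. The same lemma gives $v\in U$. Since $e$ does not enter $U$, also $u\in U$.
\end{proof}

\begin{algorithm}[ht]
\caption{Greedy algorithm for Rooted-Aug}
\label{algo}
\begin{algorithmic}[1]
\State Set $F:=\emptyset$ and $R:=T$.
\While{$R\neq\emptyset$}
\State Choose a spider on $R$ of minimum density, with feet $S$, edge set $Q$ and hub $w$.
\State Set $F:=F\cup Q$ and $R:=\big((R-S)\cup\{w\}\big)-\{r\}$.
\EndWhile
\State \Return $F$
\end{algorithmic}
\end{algorithm}

The next lemma, proved in Section~\ref{sec:cheap}, says that Algorithm~\ref{algo} always has a cheap spider to choose.

\begin{lemma}[A Cheap Spider Exists]
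\label{lem:cheap}
For every nonempty $R\subseteq T$, some spider on $R$ has density at most $\dfrac{\Value}{(k-\ell)\,|R|}$.
\end{lemma}

\subsection{Correctness and Overall Analysis}

\begin{lemma}[One Augmentation]
\label{lem:augment}
Algorithm~\ref{algo} runs in polynomial time and returns a set $F\subseteq E_+$ that covers every deficient set and has $\cost(F)\le 2h(q)\,\Value/(k-\ell)$.
\end{lemma}

\begin{proof}
{\em Feasibility.} We claim that every deficient set not covered by $F$ meets $R$. This is true initially, when $R=T$. Consider a deficient set $U$ that is still uncovered after an iteration. It met $R$ before the iteration. If it meets $R-S$, the claim persists. Otherwise it meets $S$, and Lemma~\ref{lem:hub} gives $w\in U$. Then $w\ne r$, so $w$ belongs to the new $R$. This proves the claim, and so $F$ covers every deficient set once $R$ is empty.

{\em Cost.} Let an iteration change $|R|$ from $\nu$ to $\nu'$. A root spider has $\nu-\nu'=1=|S|$, and an edge spider has $\nu-\nu'\ge|S|-1\ge|S|/2$. In both cases $|S|\le2(\nu-\nu')$, and Lemma~\ref{lem:cheap} gives
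\[
\cost(Q)\ \le\ \frac{\Value}{k-\ell}\cdot\frac{|S|}{\nu}
\ \le\ \frac{2\,\Value}{k-\ell}\cdot\frac{\nu-\nu'}{\nu}
\ \le\ \frac{2\,\Value}{k-\ell}\,\big(h(\nu)-h(\nu')\big).
\]
These bounds telescope to $2h(q)\,\Value/(k-\ell)$.

{\em Running time.} The distances and legs take one flow computation and one shortest-path computation per terminal. There are at most $q$ iterations, since each one shrinks $R$. For a given edge $uv$ and a given number $s$ of feet, the best feet are the $s$ terminals $t\in R$ with the smallest $d_t(v)$. So each iteration compares at most $q|E|$ edge spiders and $q$ root spiders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_0$ be the set of zero-cost edges. For $\ell=0,\dots,k-1$, run Algorithm~\ref{algo} with $H=H_\ell$, and put $H_{\ell+1}=H_\ell\cup F$. By Lemma~\ref{lem:augment} and induction, $H_\ell$ is $\ell$-rooted-connected for every $\ell\le k$, and
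\[
\cost(H_k)\ \le\ \sum_{\ell=0}^{k-1}\frac{2h(q)\,\Value}{k-\ell}\ =\ 2h(q)h(k)\,\Value.
\]
The total time is polynomial because $k\le|E|$.
\end{proof}

\section{Cheap Spiders via Growing Balls}
\label{sec:cheap}

It remains to prove Lemma~\ref{lem:cheap}. We grow a ball around each terminal of $R$, up to a radius equal to the minimum density, and check that no edge is charged more than its cost.

\begin{proof}[Proof of Lemma~\ref{lem:cheap}]
Let $\theta\ge0$ be any real number such that every spider on $R$ has density at least $\theta$. Since there are finitely many spiders, it suffices to show that $(k-\ell)\,\theta\,|R|\le\Value$.

For $t\in R$ and $e=uv\in E_+$, let $\load_t(e)$ be the length of the (possibly empty) interval
\[
\{\rho\in[0,\theta): e\text{ enters }B_t(\rho)\}\ =\ \{\rho\in[0,\theta): d_t(v)\le\rho<d_t(u)\}.
\]
The bound on root spiders gives $d_t(r)\ge\theta$. By Lemma~\ref{lem:balls}(a), the ball $B_t(\rho)$ is therefore deficient for every $\rho\in[0,\theta)$. Integrating \eqref{eq:scaling} over these balls yields
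\begin{equation}
\label{eq:lower}
(k-\ell)\,\theta\ \le\ \sum_{e\in E_+}x_e\,\load_t(e)\qquad\text{for every }t\in R.
\end{equation}

Next we show that
\begin{equation}
\label{eq:upper}
\sum_{t\in R}\load_t(e)\ \le\ c_e\qquad\text{for every }e=uv\in E_+.
\end{equation}
Only the terminals in $S=\{t\in R: d_t(v)<\theta\}$ contribute to the sum, so we may assume that $S\neq\emptyset$. If $S=\{t\}$, the sum is at most $c_e$ because $d_t(u)\le c_e+d_t(v)$. If $|S|\ge2$, then $e$ and $S$ form an edge spider, whose price $c_e+\sum_{t\in S}d_t(v)$ is at least $\theta|S|$. Hence
\[
\sum_{t\in R}\load_t(e)\ \le\ \sum_{t\in S}\big(\theta-d_t(v)\big)\ \le\ c_e .
\]

Summing \eqref{eq:lower} over $t\in R$ and applying \eqref{eq:upper}, we obtain
\[
(k-\ell)\,\theta\,|R|\ \le\ \sum_{e\in E_+}x_e\sum_{t\in R}\load_t(e)\ \le\ \sum_{e\in E_+}c_ex_e\ \le\ \Value. \qedhere
\]
\end{proof}

\section{Conclusion and Open Problems}
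\label{sec:conclusion}

Greedy spiders in residual graphs give a $2h(q)h(k)$-approximation for $k$-DST on quasi-bipartite graphs, relative to the cut-based LP. For $k=1$ this equals the bound of \cite{FKS16}, and for every $k$ it improves the ratio of \cite{Nutov21} by a factor of at least two.

The factor $h(k)$ arises only because the connectivity is raised one unit at a time. We do not know whether it can be removed, which is closely related to a question posed in \cite{CLWZ20}. Also, the proof of Lemma~\ref{lem:cheap} makes no use of the hub, so its density bound holds in every directed graph. It would be interesting to find larger graph classes in which a few terminals can replace the feet of a spider.

\begin{thebibliography}{99}

\bibitem{CLWZ20}
C.-H. Chan, B. Laekhanukit, H.-T. Wei and Y. Zhang.
Polylogarithmic approximation algorithm for $k$-connected directed Steiner tree on quasi-bipartite graphs.
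In {\em APPROX/RANDOM}, LIPIcs 176, 63:1--63:20, 2020. Theorem numbers refer to the 2019 version of arXiv:1911.09150.

\bibitem{CLNV14}
J. Cheriyan, B. Laekhanukit, G. Naves and A. Vetta.
Approximating rooted Steiner networks.
{\em ACM Transactions on Algorithms}, 11(2), 2014.

\bibitem{CKN24}
S. Cohen, L. Kamma and A. Niklanovits.
A new approach for approximating directed rooted networks.
arXiv:2407.07543, 2024.

\bibitem{DS14}
I. Dinur and D. Steurer.
Analytical approach to parallel repetition.
In {\em STOC}, 2014.

\bibitem{Frank79}
A. Frank.
Kernel systems of directed graphs.
{\em Acta Scientiarum Mathematicarum (Szeged)}, 41:63--76, 1979.

\bibitem{FKS16}
Z. Friggstad, J. K\"onemann and M. Shadravan.
A logarithmic integrality gap bound for directed Steiner tree in quasi-bipartite graphs.
In {\em SWAT}, LIPIcs 53, 3:1--3:11, 2016.

\bibitem{Fukunaga13}
T. Fukunaga.
Spider covers for prize-collecting network activation problem.
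arXiv:1310.5422, 2013.

\bibitem{GGPSTW94}
M. X. Goemans, A. V. Goldberg, S. Plotkin, D. B. Shmoys, \'E. Tardos and D. P. Williamson.
Improved approximation algorithms for network design problems.
In {\em SODA}, 1994.

\bibitem{GMNS99}
S. Guha, A. Moss, J. Naor and B. Schieber.
Efficient recovery from power outage.
In {\em STOC}, 1999.

\bibitem{HF16}
T. Hibi and T. Fujito.
Multi-rooted greedy approximation of directed Steiner trees with applications.
{\em Algorithmica}, 74(2), 2016.

\bibitem{KR95}
P. Klein and R. Ravi.
A nearly best-possible approximation algorithm for node-weighted Steiner trees.
{\em Journal of Algorithms}, 19(1):104--115, 1995.

\bibitem{Nutov10}
Z. Nutov.
Approximating minimum power covers of intersecting families and directed edge-connectivity problems.
{\em Theoretical Computer Science}, 411, 2010.

\bibitem{Nutov21}
Z. Nutov.
On rooted $k$-connectivity problems in quasi-bipartite digraphs.
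In {\em CSR}, 339--348, 2021. Full version: arXiv:2009.10160.

\bibitem{PQ80}
J.-C. Picard and M. Queyranne.
On the structure of all minimum cuts in a network and applications.
{\em Mathematical Programming Study}, 13:8--16, 1980.

\end{thebibliography}

\end{document}
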